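\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CO}{\mathbb C}
\newcommand{\hh}{\mathfrak h}
\newcommand{\D}{\mathcal D}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\sgn}{sgn}

\title[The renormalized Lee model as a compression]
{The renormalized Lee model as a compression:\\
a short derivation of the sector spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cacciapuoti, Muscolino, Noja and
Posilicano on the sector spectra of the renormalized three-dimensional Lee
model. Each sector Hamiltonian is shown to be a non-interacting boson
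Hamiltonian, compressed to the states in which one mode is occupied at most
once. The spectral statements then follow from a commutation relation, a
$2\times2$ determinant and the sign of a scalar function. The proof also
enlarges the known weak-coupling regime, shows that the two-excitation sector
has at most one discrete eigenvalue, and gives the exact coupling at which
this eigenvalue appears.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the Lee model \cite{Lee} a static two-level source emits a boson when it
decays and absorbs one when it is excited. We consider a point source in
$\R^3$, bosons of energy $|k|^2+m$ with $m>0$, and a real coupling constant
$g\neq0$. If the excited source is counted as one excitation, the number $n$
of excitations is a constant of motion. The renormalized Hamiltonian of
\cite{CMNP} is accordingly a direct sum of operators $H_\mu^{[n]}$ acting in
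\[
 X^{[0]}=\CO,\qquad
 X^{[n]}=L^2_b(\R^{3n})\oplus L^2_b(\R^{3(n-1)}),\quad n\geq1.
\]
Their definition is recalled in Section~\ref{s:model}. Besides $m$ and $g$,
it involves one real parameter, the renormalized gap $\mu_g$. For $\mu_g<m$
put
\[
 \lambda_1:=m-\Bigl(\sqrt{\pi^4g^4+m-\mu_g}-\pi^2g^2\Bigr)^2,
 \qquad
 \beta:=\frac{\pi^2g^2}{\sqrt{m-\lambda_1}}.
\]
The relevant thresholds are
\[
 T_n:=\begin{cases}nm,&\mu_g\geq m,\\(n-1)m+\lambda_1,&\mu_g<m.\end{cases}
\]
The critical coupling is expressed through the function
\begin{equation}\label{Phi}
 \Phi(s):=\frac{4(s-1)}{3s-2}\,\sqrt{\frac{s-1}{s+1}}\;\arcosh s,
 \qquad s\geq1.
\end{equation}
Its three factors are nonnegative and strictly increasing, and $\Phi$ grows
from $0$ to $+\infty$. So there is a unique $\beta_*>0$ with
$\Phi(1+2\beta_*)=\pi$. Numerically, $\beta_*\approx3.58$.

\begin{theorem}[Sector spectra]\label{main}
One has $\frac32\leq\beta_*<\frac{\pi}{4-\pi}$, and the following holds.
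\begin{itemize}
\item $n=0$. The spectrum of $H_\mu^{[0]}$ is the simple eigenvalue $0$.

\item $n=1$. One has $\ess(H_\mu^{[1]})=[m,+\infty)$. The discrete spectrum
is empty if $\mu_g\geq m$, and consists of the simple eigenvalue $\lambda_1$
if $\mu_g<m$.

\item $n=2$. One has $\ess(H_\mu^{[2]})=[T_2,+\infty)$. If $\mu_g<m$ and
$\beta>\beta_*$, the discrete spectrum consists of one simple eigenvalue
$\lambda_2<T_2$. In all other cases it is empty.

\item $n\geq3$. One has $\ess(H_\mu^{[n]})\supset[T_n,+\infty)$. If
$\mu_g\geq m$, or if $\mu_g<m$ and $\beta\leq\frac32$, then
\[
 \sigma(H_\mu^{[n]})=\ess(H_\mu^{[n]})=[T_n,+\infty).
\]
If $\mu_g<m$ and $\beta>\beta_*$, then
\[
 \ess(H_\mu^{[n]})\supset[\lambda_2+(n-2)m,+\infty)\supset[T_n,+\infty).
\]
\end{itemize}
\end{theorem}

\begin{proof}
By definition $H_\mu^{[0]}=0$. Corollary~\ref{low} settles $n=1$, the
essential spectrum for $n=2$, and the first inclusion for $n\geq3$. The
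equalities for $n\geq3$ are Theorem~\ref{absence}. Theorem~\ref{binding}
gives the discrete spectrum for $n=2$ and the bounds on $\beta_*$. The last
assertion is Theorem~\ref{halfline} applied to $\lambda_2$.
\end{proof}

This contains \cite[Theorem~1.1]{CMNP}. There the absence statements are
obtained for $\mu_g\geq m$ or $\beta\leq1$, and at least one simple eigenvalue
$\lambda_2$ is found for $\beta>\pi/(4-\pi)$. The exact critical coupling and
the number of discrete eigenvalues for $n=2$ are left open in that paper.

Let us compare the methods and indicate the origin of ours. The proof in
\cite{CMNP} goes through an operator pencil of the type proposed by Rajeev
\cite{Raj}. It constructs singular Weyl sequences for the pencil and studies
a Birman--Schwinger operator in weighted spaces. (For other constructions of
such Hamiltonians see \cite{Lon,HLV}.) We take from \cite{CMNP} only the
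definition of $H_\mu^{[n]}$, and deduce everything from the identity
\begin{equation}\label{idea}
 H_\mu^{[n]}=P\,\mathrm d\Gamma(H_\mu^{[1]})\big|_{X^{[n]}},
\end{equation}
where the source is regarded as one more boson mode and the projection $P$
forbids its double occupation.

Treating a two-level system as a hard-core boson is customary in physics. The
closest work is that of Shi, Wu, Gonz\'alez-Tudela and Cirac \cite{SWGC}; see
also \cite{TFFV}. For regular couplings they let an on-site repulsion tend to
infinity and obtain a scalar equation for two-excitation bound states. This
is the equation $F(z)=0$ of Section~\ref{s:point}, which is also an instance
of Weinstein's determinant \cite{Wei}. The operator $H_\mu^{[1]}$ is a
well-known singular Friedrichs--Lee Hamiltonian \cite{FLL}. Producing
essential spectrum with a creation operator is standard \cite{DG}, and lower
bounds by finite-rank minorants go back to Aronszajn \cite{Aro}. To our
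knowledge the new points are three: \eqref{idea} holds for the renormalized
model as an identity of operators, domains included; it bounds every sector
from below by a Jaynes--Cummings Hamiltonian \cite{JC}; and the threshold
value of $F$ is elementary.

Two questions about $n\geq3$ are not addressed here. One is whether $\frac32$
can be replaced by $\beta_*$. The other is the location of the bottom of the
essential spectrum at strong coupling.

Section~\ref{s:prelude} introduces the one-particle operator, and
Section~\ref{s:model} proves \eqref{idea}. The essential spectrum is treated
in Section~\ref{s:ess} and the spectrum below $T_n$ in Section~\ref{s:point}.

\section{Notation and definitions}

\begin{itemize}
\item $b:=\pi^2g^2$ and $\delta:=\mu_g-m$. When $\delta<0$ we put
$\alpha:=\sqrt{m-\lambda_1}$. This is the positive root of
$\kappa^2+2b\kappa+\delta$, so that
\[
 b=\alpha\beta,\qquad\delta=-\alpha^2(1+2\beta).
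\]

\item $H_n:=H_\mu^{[n]}-nm$. The corresponding threshold $T_n-nm$ is $0$ if
$\delta\geq0$ and $-\alpha^2$ if $\delta<0$.

\item For $K=(k_1,\dots,k_n)$, the tuple $\hat K_j$ is $K$ without $k_j$. The
space $L^2_b$ consists of the symmetric $L^2$ functions, and
$\D_n:=\{\varphi\in L^2_b(\R^{3n}):|K|^2\varphi\in L^2\}$, with $\D_0=\CO$.
Inner products are linear in the second entry.

\item For $\kappa>0$ we use the following integrals over $\R^3$:
\begin{equation}\label{int}
\begin{gathered}
 \int\frac{dk}{(|k|^2+\kappa^2)^2}=\frac{\pi^2}{\kappa},\qquad
 \int\frac{dk}{|k|^2(|k|^2+\kappa^2)}=\frac{2\pi^2}{\kappa},\\
 \int\frac{dk}{|k|^2(|k|^2+\kappa^2)^2}=\frac{\pi^2}{\kappa^3}.
\end{gathered}
\end{equation}

\item By \emph{min--max} we mean this special case of the principle. Let $L$
be self-adjoint and bounded below. If
$\langle\Psi,L\Psi\rangle\geq E\|\Psi\|^2$ for all $\Psi\in\dom(L)$
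orthogonal to one fixed vector, then the spectrum of $L$ below $E$ is empty
or is one simple eigenvalue.
\end{itemize}

\section{Prelude: the one-particle operator}\label{s:prelude}

Add to momentum space a point $*$ of measure one, which represents the
excited source. Put
\[
 Y:=\R^3\sqcup\{*\},\qquad\hh:=L^2(Y)=L^2(\R^3)\oplus\CO,\qquad e:=0\oplus1.
\]
For $v\in\hh$ let $w(k):=|k|^2v(k)+gv(*)$. We define $h$ on the domain
$\{v\in\hh:w\in L^2(\R^3)\}$ by
\begin{equation}\label{h}
 (hv)(k):=w(k),\qquad
 (hv)(*):=\delta\,v(*)+g\int_{\R^3}\frac{w(p)}{|p|^2}\,dp.
\end{equation}
The integral converges absolutely: on $|p|\leq1$ write the integrand as
$v(p)+gv(*)|p|^{-2}$, and on $|p|>1$ use the Cauchy--Schwarz inequality. The
same splitting gives
\begin{equation}\label{hbound}
 \|hv\|\leq C(\|v\|+\|w\|).
\end{equation}
Since $v(k)+gv(*)|k|^{-2}=w(k)|k|^{-2}$, we have
\begin{equation}\label{form}
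 \langle v,hv\rangle=\int_{\R^3}\frac{|w(k)|^2}{|k|^2}\,dk+\delta\,|v(*)|^2.
\end{equation}
Moreover, by \eqref{int}, for $\kappa>0$ the vector
$v_\kappa:=\bigl(-g(|k|^2+\kappa^2)^{-1}\bigr)\oplus1$ satisfies
\begin{equation}\label{vk}
 (h+\kappa^2)v_\kappa=(\kappa^2+2b\kappa+\delta)\,e.
\end{equation}

\begin{lemma}\label{one}
The operator $h$ is self-adjoint and bounded below. If $\delta\geq0$, then
$h\geq0$. If $\delta<0$, its negative spectrum is the simple eigenvalue
$-\alpha^2$, with eigenvector $u:=v_\alpha$.
\end{lemma}

\begin{proof}
By \eqref{form}, $h$ is symmetric and $h\geq\min\{\delta,0\}$. For large
$\kappa$ the range of $h+\kappa^2$ contains $e$, by \eqref{vk}. For any
$\chi\in L^2(\R^3)$, the image of $(|k|^2+\kappa^2)^{-1}\chi\oplus0$ has first
component $\chi$. So $h+\kappa^2$ is onto and $h$ is self-adjoint. If
$\delta<0$, then $hu=-\alpha^2u$ by \eqref{vk}. Since \eqref{form} is
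nonnegative for $v\perp e$, min--max completes the proof.
\end{proof}

Let $h_j$ denote $h$ acting on the $j$-th variable, and let
\[
 A_n:=h_1+\dots+h_n\quad\text{in }L^2_b(Y^n),\qquad A_0:=0.
\]
As $h$ is bounded below, $A_n$ is self-adjoint and bounded below on the
symmetric functions in $\dom(h_1)$. We write $a^*(\eta)$ and $a(\eta)$ for
the creation and annihilation operators of $\eta\in\hh$. Thus
$a^*(\eta)\Psi$ is $\sqrt n$ times the symmetrization of $\eta\otimes\Psi$
for $\Psi\in L^2_b(Y^{n-1})$. We recall that
\begin{gather}
 \|\eta\|\,\|\Psi\|\leq\|a^*(\eta)\Psi\|\leq\sqrt n\,\|\eta\|\,\|\Psi\|,
 \label{ccr}\\
 A_na^*(\eta)\Psi=a^*(\eta)A_{n-1}\Psi+a^*(h\eta)\Psi,\label{comm}
\end{gather}
the latter for $\eta\in\dom(h)$ and $\Psi\in\dom(A_{n-1})$.

\section{The renormalized Lee model}\label{s:model}

\subsection{The sector Hamiltonians}
Let $n\geq1$ and $c>0$. For $\xi\in\D_{n-1}$ set
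\begin{align*}
 (G_c\xi)(K)&:=-\frac g{\sqrt n}\sum_{j=1}^n\frac{\xi(\hat K_j)}{|K|^2+c},\\
 (Q_c\xi)(K)&:=\Bigl(|K|^2+c+\delta+2b\sqrt{|K|^2+c}\Bigr)\xi(K)\\
 &\qquad-g^2\sum_{j=1}^{n-1}\int_{\R^3}
 \frac{\xi(p,\hat K_j)\,dp}{|p|^2+|K|^2+c},
\end{align*}
with $K\in\R^{3n}$ and $K\in\R^{3(n-1)}$ respectively. By \eqref{int},
$G_c\xi\in L^2$. Each integral in $Q_c\xi$ acts on $(|K|^2+c)\xi$ in one
variable, with a positive kernel bounded by
$(|k_j|^2+c)^{-1}(|p|^2+c)^{-1}$. This rank-one kernel has norm
$\pi^2/\sqrt c$. Hence
\begin{equation}\label{Q}
 \|Q_c\xi-(|K|^2+c)\xi\|
 \leq\Bigl(\frac{|\delta|}c+\frac{(n+1)b}{\sqrt c}\Bigr)\|(|K|^2+c)\xi\|.
\end{equation}

The definition in \cite[Section~4.4]{CMNP} reads as follows. One has $H_0=0$.
For $n\geq1$ the domain of $H_n$ consists of the pairs $\psi\oplus\xi$ with
$\xi\in\D_{n-1}$ and $\varphi:=\psi-G_c\xi\in\D_n$, and
\begin{equation}\label{def}
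 (H_n+c)(\psi\oplus\xi):=(|K|^2+c)\varphi\oplus
 \Bigl(Q_c\xi+g\sqrt n\int_{\R^3}\varphi(p,\cdot)\,dp\Bigr).
\end{equation}
In the notation of that paper, $c=nm-\lambda_\star$ and
$Q_c=-M^{(n-1)}_{\lambda_\star}$.

Write $H_n(\psi\oplus\xi)=\psi'\oplus\xi'$. Substituting
$\varphi=\psi-G_c\xi$ and
\[
 2b\sqrt{|K|^2+c}
 =g^2\int_{\R^3}\Bigl(\frac1{|p|^2}-\frac1{|p|^2+|K|^2+c}\Bigr)dp
\]
in \eqref{def}, we find
\begin{equation}\label{action}
\begin{aligned}
 \psi'(K)&=\sum_{j=1}^n
 \Bigl(|k_j|^2\psi(K)+\frac g{\sqrt n}\,\xi(\hat K_j)\Bigr),\\
 \xi'(K)&=(|K|^2+\delta)\xi(K)
 +g\int_{\R^3}\Bigl(\sqrt n\,\psi(p,K)+\frac{g\,\xi(K)}{|p|^2}\Bigr)dp.
\end{aligned}
\end{equation}
So the action does not depend on $c$. Neither does the domain, because
$(|K|^2+c')(G_c-G_{c'})\xi=(c'-c)G_c\xi\in L^2$.

\subsection{The compression formula}
Let $P$ be multiplication in $L^2_b(Y^n)$ by the indicator of the set where
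at most one variable equals $*$. We identify its range with $X^{[n]}$ by the
unitary map $\Psi\mapsto\psi\oplus\xi$, where
\[
 \psi:=\Psi|_{\R^{3n}},\qquad \xi(K):=\sqrt n\,\Psi(*,K).
\]

\begin{theorem}\label{compression}
The operator $H_n$ is self-adjoint and bounded below, and
\[
 \dom(H_n)=X^{[n]}\cap\dom(A_n),\qquad H_n\Psi=PA_n\Psi.
\]
In particular, $H_1=h$.
\end{theorem}

\begin{proof}
Let $n\geq1$ and $\Psi\in\dom(H_n)$. By \eqref{hbound}, to prove
$\Psi\in\dom(A_n)$ it suffices to check that
\[
 W(p,y):=|p|^2\Psi(p,y)+g\Psi(*,y)
\]
belongs to $L^2(\R^3\times Y^{n-1})$. Where $y$ contains a point $*$, the
function $W$ is $0$ or $|p|^2\xi/\sqrt n$, and is square integrable. For
$y=K\in\R^{3(n-1)}$,
\[
 W(p,K)=|p|^2\varphi(p,K)+\frac g{\sqrt n}\,
 \frac{(|K|^2+c)\xi(K)-\sum_{j=1}^{n-1}|p|^2\xi(p,\hat K_j)}{|p|^2+|K|^2+c}.
\]
Here $|p|^2\varphi\in L^2$. Each term of the numerator is an $L^2$ function of
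all the momenta but one, say $q$, and the denominator is at least $|q|^2+c$.
So $W\in L^2$ by \eqref{int}.

Now compare \eqref{action} with \eqref{h}. The $j$-th summand of $\psi'(K)$
is $(h_j\Psi)(K)$. At the point $(*,K)$, the terms $\sqrt n\,h_j\Psi$ with
$j\geq2$ add up to $|K|^2\xi(K)$, since $\Psi$ vanishes when two variables
equal $*$. The term $\sqrt n\,h_1\Psi$ is the rest of $\xi'(K)$. Thus $H_n$ is
a restriction of the operator $PA_n$ on $X^{[n]}\cap\dom(A_n)$, which is
symmetric and bounded below.

For large $c$, \eqref{Q} and a Neumann series show that $Q_c$ maps $\D_{n-1}$
onto $L^2_b(\R^{3(n-1)})$. Then $H_n+c$ is onto: in \eqref{def}, solve first
for $\varphi$ and then for $\xi$. Hence $H_n$ is self-adjoint, and so it has
no proper symmetric extension.
\end{proof}

\section{Inclusions in the essential spectrum}\label{s:ess}

\subsection{Half-lines generated by lower sectors}

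\begin{theorem}\label{halfline}
If $0\leq r<n$ and $\zeta\in\sigma(H_r)$, then
$[\zeta,+\infty)\subset\ess(H_n)$.
\end{theorem}

\begin{proof}
A half-line has no isolated points, so it is enough to show that it lies in
$\sigma(H_n)$. By induction we may take $r=n-1$. Fix $\tau\geq0$ and
$\varepsilon>0$. Choose a unit vector $\Psi\in\dom(H_{n-1})$ with
$\|(H_{n-1}-\zeta)\Psi\|\leq\varepsilon$. Choose also a unit vector
$\eta\in\hh$ which vanishes at $*$, is odd in $k$, and is supported in
$\tau\leq|k|^2\leq\tau+\varepsilon$. Then $\int\eta\,dk=0$, so \eqref{h}
gives $h\eta=|k|^2\eta\oplus0$ and $\|(h-\tau)\eta\|\leq\varepsilon$.

Since $\eta(*)=0$, the operator $a^*(\eta)$ commutes with $P$. By
Theorem~\ref{compression} and \eqref{comm}, $a^*(\eta)\Psi\in\dom(H_n)$ and
\[
 (H_n-\zeta-\tau)a^*(\eta)\Psi
 =a^*(\eta)(H_{n-1}-\zeta)\Psi+a^*\bigl((h-\tau)\eta\bigr)\Psi.
\]
By \eqref{ccr}, the right side has norm at most $2\sqrt n\,\varepsilon$,
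while $\|a^*(\eta)\Psi\|\geq1$. Hence $\zeta+\tau\in\sigma(H_n)$.
\end{proof}

\subsection{The thresholds and the first two sectors}

\begin{corollary}\label{low}
\leavevmode
\begin{enumerate}
\item The assertions of Theorem~\ref{main} for $n=1$ hold.
\item $[T_n,+\infty)\subset\ess(H_\mu^{[n]})$ for every $n\geq2$.
\item The spectrum of $H_\mu^{[2]}$ below $T_2$ is empty or is one simple
eigenvalue. In particular, $\ess(H_\mu^{[2]})=[T_2,+\infty)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{halfline} to $0\in\sigma(H_0)$ and, if $\delta<0$, to
$-\alpha^2\in\sigma(H_1)$. Together with Lemma~\ref{one}, this proves (1)
and (2).

If $\delta\geq0$, then $A_2\geq0$ and so $H_2\geq0$. If $\delta<0$,
Lemma~\ref{one} gives
\begin{equation}\label{A2}
 A_2(u\otimes u)=-2\alpha^2\,u\otimes u,\qquad
 A_2\geq-\alpha^2\ \text{ on }\{u\otimes u\}^\perp.
\end{equation}
As $\langle\Psi,H_2\Psi\rangle=\langle\Psi,A_2\Psi\rangle$ on $\dom(H_2)$,
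min--max yields (3).
\end{proof}

\section{Point and discrete spectrum}\label{s:point}

\subsection{Absence of spectrum below the threshold}

\begin{theorem}\label{absence}
Let $n\geq2$. If $\mu_g\geq m$, or if $\mu_g<m$ and $\beta\leq\frac32$, then
$\sigma(H_\mu^{[n]})=\ess(H_\mu^{[n]})=[T_n,+\infty)$.
\end{theorem}

\begin{proof}
By Corollary~\ref{low} only the lower bound is needed. If $\delta\geq0$, then
$h\geq0$ and so $H_n\geq0$. Let $\delta<0$. We must show that
$H_n\geq-\alpha^2$.

Define $f\in\hh$ by
\[
 f(k):=\frac{\sgn(g)\sqrt\alpha}{\pi(|k|^2+\alpha^2)},\qquad f(*):=0.
\]
By \eqref{int}, $\|f\|=1$ and, for $v\in\dom(h)$,
\[
 \int_{\R^3}\frac{f^2}{|k|^2}\,dk=\frac1{\alpha^2},\qquad
 \int_{\R^3}\frac{fw}{|k|^2}\,dk=\langle f,v\rangle+2\sqrt\beta\,v(*).
\]
The Cauchy--Schwarz inequality and \eqref{form} therefore give
\[
 \alpha^{-2}\langle v,hv\rangle\geq
 \bigl|\langle f,v\rangle+2\sqrt\beta\,\langle e,v\rangle\bigr|^2
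 -(1+2\beta)|\langle e,v\rangle|^2.
\]
Apply this in each variable of $\Psi\in\dom(H_n)$. By
Theorem~\ref{compression} we obtain
$\alpha^{-2}\langle\Psi,H_n\Psi\rangle\geq\langle\Psi,PB\Psi\rangle$, where
\[
 B:=a^*(f)a(f)+2\sqrt\beta\,\bigl(a^*(f)a(e)+a^*(e)a(f)\bigr)
 +(2\beta-1)a^*(e)a(e).
\]

The bounded operator $PB$ on $X^{[n]}$ is a Jaynes--Cummings Hamiltonian, and
it splits into blocks of size at most two. Indeed, complete $f,e$ to an
orthonormal basis of $\hh$ and fix the occupation numbers of the other modes.
Let $j$ be the number of particles left for $f$ and $e$. If $j=0$, the block
of $PB+1$ is $1$. If $j\geq1$, the occupations allowed for $(f,e)$ are
$(j,0)$ and $(j-1,1)$, and the block of $PB+1$ is
\[
 \begin{pmatrix}j+1&2\sqrt{j\beta}\\2\sqrt{j\beta}&j-1+2\beta\end{pmatrix}.
\]
Its trace is positive. Its determinant is $(j-1)(j+1-2\beta)$, which is
nonnegative for all $j\geq1$ when $\beta\leq\frac32$. Thus $PB\geq-1$.
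\end{proof}

\subsection{The bound state with two excitations}

\begin{theorem}\label{binding}
The operator $H_\mu^{[2]}$ has an eigenvalue below $T_2$ if and only if
$\mu_g<m$ and $\beta>\beta_*$. This eigenvalue is unique and simple.
Moreover, $\frac32\leq\beta_*<\frac\pi{4-\pi}$.
\end{theorem}

\begin{proof}
Uniqueness and simplicity were proved in Corollary~\ref{low}, and by
Theorem~\ref{absence} we may assume $\delta<0$. Put $s:=1+2\beta$.

\emph{The scalar equation.}
The space $X^{[2]}$ is the orthogonal complement of $e\otimes e$ in
$L^2_b(Y^2)$. It does not contain $u\otimes u$, because $u(*)=1$. By
\eqref{A2}, an eigenvalue $z<-1$ of $\alpha^{-2}H_2$ must therefore lie in
$(-2,-1)$, where $\alpha^{-2}A_2-z$ is invertible. By
Theorem~\ref{compression}, the eigenvalue equation says that
$\Psi\perp e\otimes e$ and that $(\alpha^{-2}A_2-z)\Psi$ is a multiple of
$e\otimes e$. It has a nonzero solution exactly when
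\[
 F(z):=\bigl\langle e\otimes e,(\alpha^{-2}A_2-z)^{-1}e\otimes e\bigr\rangle
 =\iint\frac{d\rho(x)\,d\rho(y)}{x+y-z}
\]
vanishes. Here $\rho$ is the spectral measure of $\alpha^{-2}h$ in the
vector~$e$.

By \eqref{vk},
\[
 \int\frac{d\rho(x)}{x+\kappa^2}=\frac1{(\kappa-1)(\kappa+s)},
 \qquad\kappa>1.
\]
The nonnegative function
$\theta(p):=\frac1\pi\bigl(\frac{s^2}{p^2+s^2}-\frac1{p^2+1}\bigr)$ satisfies
\begin{equation}\label{theta}
 \int_0^\infty\frac{\theta(p)\,dp}{p^2+\kappa^2}
 =\frac{s-1}{2(\kappa+1)(\kappa+s)},\qquad\kappa\geq0.
\end{equation}
It follows that
\[
 \int\phi\,d\rho
 =\frac2{s+1}\Bigl(\phi(-1)+\int_0^\infty\phi(p^2)\theta(p)\,dp\Bigr),
\]
since the two sides agree for $\phi(x)=(x+\kappa^2)^{-1}$, $\kappa>1$, and a
finite measure is determined by its Stieltjes transform. From now on all
integrals are over $(0,+\infty)$. We have obtained
\[
 \frac{(s+1)^2}4F(z)=-\frac1{2+z}+2\int\frac{\theta(p)\,dp}{p^2-1-z}
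 +\iint\frac{\theta(p)\theta(q)\,dp\,dq}{p^2+q^2-z}.
\]
On $(-2,-1)$ the right side is continuous and strictly increasing, and it
tends to $-\infty$ as $z\searrow-2$. By \eqref{theta} with $\kappa=0$, its
limit as $z\nearrow-1$ is $I-1/s$, where
\[
 I:=\iint\frac{\theta(p)\theta(q)}{p^2+q^2+1}\,dp\,dq.
\]
So the eigenvalue exists if and only if $I>1/s$.

\emph{The value of $I$.}
For $x,y\geq1$ let
\begin{align*}
 J(x,y)&:=\iint\frac{dp\,dq}{(p^2+x^2)(q^2+y^2)(p^2+q^2+1)},\\
 L(x)&:=\iint\frac{dp\,dq}{(p^2+x^2)(p^2+q^2+1)}.
\end{align*}
Integrating in $q$ and substituting $t=p/\sqrt{p^2+1}$, we get
\[
 L(s)=\frac\pi2\int_0^1\frac{dt}{s^2-(s^2-1)t^2}
 =\frac{\pi\arcosh s}{2s\sqrt{s^2-1}}.
\]
In the denominator of $J$, the sum of the first two factors minus the third
is the constant $x^2+y^2-1$. Hence
\[
 (x^2+y^2-1)J(x,y)=L(x)+L(y)-\frac{\pi^2}{4xy}.
\]
Insert this in $\pi^2I=s^4J(s,s)-2s^2J(s,1)+J(1,1)$. The terms with $L(1)$
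cancel, and with $\Phi$ as in \eqref{Phi} we are left with
\begin{align*}
 I-\frac1s
 &=\frac{2(s^2-1)^2}{\pi^2(2s^2-1)}\,L(s)
 -\frac14\Bigl(\frac{3s^2-1}{2s^2-1}+\frac2s\Bigr)\\
 &=\frac{(s+1)^2(3s-2)}{4\pi s(2s^2-1)}\,\bigl(\Phi(s)-\pi\bigr).
\end{align*}
This is positive if and only if $\beta>\beta_*$.

Theorem~\ref{absence} with $n=2$ now forces $\beta_*\geq\frac32$. Finally,
\[
 \Phi(8.3)>1.275\cdot0.885\cdot2.8>3.15>\pi,
\]
so $\beta_*<3.65<3.14/0.86<\pi/(4-\pi)$.
\end{proof}

\end{document}
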